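\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\TF}{\mathsf{TF}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Weyl}{\mathsf{Weyl}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

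\begin{document}

\title{An elementary proof of the ground state energy asymptotics for atoms and molecules in a self-generated magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Problem}\label{s1}

Ivrii \cite{I3} found the ground state energy of a heavy molecule coupled to its own magnetic field, up to an error $O(N^{16/9}+\alpha a^{-3}N^2)$. His argument rests on the microlocal analysis of two earlier papers \cite{I1,I2}. We prove the theorem independently of those papers, with a sum rule in place of microlocal analysis, and we remove the second term of the error.

Let $\sigma$ be the vector of Pauli matrices, $\B=\nabla\times A$, and
\begin{gather}
T_A=\bigl((i\nabla-A)\cdot\sigma\bigr)^2=(i\nabla-A)^2+\sigma\cdot\B,\qquad
V(x)=\sum_{m=1}^M\frac{Z_m}{|x-\x_m|},\\
\mathsf H=\sum_{j=1}^N(T_A-V)_{x_j}+\sum_{j<k}|x_j-x_k|^{-1}
\quad\text{on }\bigwedge^N L^2(\bR^3,\mathbb C^2).
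\end{gather}
The quantity to be computed is
\begin{equation}
\E^*_N=\inf_A\Bigl(\inf\Spec\mathsf H+\frac1\alpha\int|\B|^2\Bigr).
\end{equation}
The number $M$ is fixed, all $Z_m$ are positive, and $Z=\sum Z_m$ is large. We fix $C_0$ and assume
\begin{equation}\label{hyp}
Z-C_0Z^{2/3}\le N\le C_0Z,\qquad a:=\min_{m\ne m'}|\x_m-\x_{m'}|\ge N^{-1/3},\qquad 0<\alpha\le\kappa^*Z^{-1}.
\end{equation}

\begin{theorem}\label{main}
There is $\kappa^*>0$ such that \eqref{hyp} implies
\begin{equation}\label{asym}
\E_N^*=\cE^\TF_N+\sum_{m=1}^M2Z_m^2S(\alpha Z_m)+O(N^{16/9}).
\end{equation}
Here $\cE_N^\TF$ is the Thomas--Fermi energy and $S$ is the Scott function of \textup{\cite{EFS2}}, which is constructed in Proposition~\ref{scott}. The constants depend only on $M$ and $C_0$.
\end{theorem}

The proof also locates the electrons.

\begin{corollary}\label{cor}
If a field $A$ and a normalized wave function $\Psi$ have total energy at most $\E_N^*+N^{16/9}$, then the density of $\Psi$ satisfies $\D(\rho_\Psi-\rho^\TF)=O(N^{16/9})$, with $\D$ and $\rho^\TF$ as below.
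\end{corollary}

\begin{remark}
Erd\H os and Solovej \cite{ES} obtained the leading term. Erd\H os, Fournais and Solovej \cite{EFS1,EFS2} obtained the Scott term with error $o(Z^2)$. Theorem~\ref{main} contains \cite[Theorem 1.1]{I3}, whose error is as large as the Scott term when $a\asymp N^{-1/3}$ and $\alpha Z\asymp1$. Ivrii's later account \cite{I4} gives a sharper remainder for small $\alpha Z$, but keeps the $a^{-3}$ term.

The proofs in \cite{I1,I2,I4} take a minimizing field and improve its regularity in several rounds through the Euler--Lagrange equation. They then use pseudodifferential calculus with rough coefficients, propagation of singularities and Tauberian theory. We need none of these steps, and we quote no semiclassical remainder estimate.
\end{remark}

\begin{remark}
Several ideas are borrowed. Our sum rule is a weighted form of the trace identities of Harrell and Stubbe \cite{HS1,HS2}, and combining such an identity with differentiation in Planck's constant is due to Stubbe \cite{St}. These authors drop the remainder because of its sign; we estimate its size. The passage from an eigenvalue count to commutator bounds follows \cite{FM,CL}, where the count comes from the sharp Weyl law; here it comes from the sum rule. Multiscale localization and comparison with hydrogen go back to \cite{IS}, see also \cite{SS}, and our field-dependent radii are a stopping rule of the kind used in \cite{F}. The functional of Section~\ref{s4} is that of \cite{EFS2}, and the radius at which we use it is that of \cite{I2}. The many-body reduction is standard, as in \cite{ES,EFS2,I3}.
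\end{remark}

We use the following facts of Thomas--Fermi theory \cite[Sections II--III]{L1}. Put $\D(\rho)=\frac12\iint|x-y|^{-1}\rho(x)\rho(y)$ and
\[
\varrho_W=\frac{W^{3/2}}{3\pi^2},\qquad \Weyl(\chi,W)=-\frac2{15\pi^2}\int\chi^2W^{5/2}.
\]
The energy $\cE_N^\TF$ is the minimum of $\frac35(3\pi^2)^{2/3}\int\rho^{5/3}-\int V\rho+\D(\rho)$ over $\rho\ge0$ with $\int\rho\le N$. The unconstrained minimum $\cE^\TF$ is attained at a density $\rho^\TF$ of mass $Z$, and
\begin{gather}
W^\TF:=V-|x|^{-1}*\rho^\TF,\qquad\rho^\TF=\varrho_{W^\TF},\qquad
\cE^\TF=\Weyl(1,W^\TF)-\D(\rho^\TF),\label{tf1}\\
W^\TF(x)\asymp\sum_m\min\bigl(Z_m|x-\x_m|^{-1},|x-\x_m|^{-4}\bigr).\label{tf2}
\end{gather}
The constants in \eqref{tf2} depend only on $M$, because $W^\TF$ lies between the maximum and the sum of the potentials of the separate neutral atoms.

Vector potentials are smooth unless stated otherwise, and $\partial A=(\partial_jA_k)$. We write $B_r=B(0,r)$. We fix a radial nonincreasing $\theta\in C_0^\infty(B_1)$, equal to $1$ on $B_{1/2}$, such that $\bar\theta=(1-\theta^2)^{1/2}$ is smooth, and set $\theta_r=\theta(\cdot/r)$, $\bar\theta_r=\bar\theta(\cdot/r)$.

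The one-particle theory occupies Sections~\ref{s2} ``Trace asymptotics on the torus'', \ref{s3} ``Localization'' and \ref{s4} ``Coulomb singularity''. Theorem~\ref{main} follows in Sections~\ref{s5} ``Lower estimate'' and \ref{s6} ``Upper estimate''. The corollary is left to Section~\ref{s7} ``Miscellaneous''.

\section{Trace asymptotics on the torus}\label{s2}

We work on $\bR^3/2\pi\mathbb Z^3$. Call a real function $f$ \emph{regular} if $|f|+|\Delta f|\le C$. By elliptic regularity $\nabla f$ is then bounded in the H\"older space $C^{3/4}$. So products of regular functions are regular, and so are quotients with denominator bounded away from zero. We write $\lambda_-=\max(-\lambda,0)$.

\begin{theorem}\label{torus}
Let $0<h\le1$, let $W$ and $\omega$ be regular, $W\ge c>0$, and let $A$ be periodic with $h\|\B\|_2^2\le C$. Put $H=h^2T_A-W$ and $P=\mathbf 1(H<0)$. Then the density $\rho_P$ is $O(h^{-3})$, and
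\begin{gather}
\Tr(\omega H_-)=\frac2{15\pi^2}h^{-3}\int\omega W^{5/2}+O(h^{-1}),\label{trace}\\
\|h^3\rho_P-\varrho_W\|_{H^{-1}}=O(h).\label{dens}
\end{gather}
The constants depend only on those in the hypotheses.
\end{theorem}

\subsection{Commutators}

Let $(\lambda_j,u_j)$ be orthonormal eigenpairs of $H$, and write $X_{jk}=\langle u_j,Xu_k\rangle$. Put $\Pi=h(i\nabla-A)$ and $\Sigma=h^2\sigma\cdot\B$, so that $H=\Pi^2+\Sigma-W$. By the diamagnetic inequality, the kernel of $(\Pi^2+\mu)^{-1}$ is dominated by that of $(-h^2\Delta+\mu)^{-1}$. For $\mu\ge1$ this gives the Hilbert--Schmidt bound
\[
\|f(\Pi^2+\mu)^{-1}\|_\HS^2\le C\|f\|_2^2\sum_{n\in\mathbb Z^3}(h^2|n|^2+\mu)^{-2}\le Ch^{-3}\mu^{-1/2}\|f\|_2^2 .
\]
Since $\|\Sigma\|_2^2\le Ch^3$, we can fix a large constant $\mu>1+\sup W$ with $\|(\Sigma-W)(\Pi^2+\mu)^{-1}\|\le\frac12$. Then $G=(H+\mu)^{-1}$ satisfies
\begin{equation}\label{G}
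\|\Pi G\|\le C,\qquad\|fG\|_\HS\le Ch^{-3/2}\|f\|_2 .
\end{equation}
Hence for the eigenvalues $\lambda_j$ below any fixed constant,
\begin{equation}\label{low}
\|\Pi u_j\|\le C,\qquad\sum_j|u_j(x)|^2\le Ch^{-3},\qquad\sum_j\|\Sigma u_j\|^2\le C.
\end{equation}
The same bounds hold for the eigenfunctions of $H'=\Pi^2-W$.

For a real vector field $v$ let $J_v=\Pi\cdot v+v\cdot\Pi=2v\cdot\Pi+ih\nabla\cdot v$. Then
\begin{equation}\label{comm}
[H,f]=ihJ_{\nabla f},\qquad[f,J_v]=-2ih\,v\cdot\nabla f,\qquad[H,\Pi_l]=ih\,\partial_lW+F_l .
\end{equation}
Here $F_l=(\sigma\cdot\Pi)b_l+b_l(\sigma\cdot\Pi)$, and $b_l=[\sigma\cdot\Pi,\Pi_l]$ is a matrix function with $|b_l|\le h^2|\B|$. For regular $f$, \eqref{G} gives
\begin{equation}\label{F}
\|G[H,f]\|\le Ch,\qquad\|GfF_lG\|_\HS\le C .
\end{equation}
We shall also use that, for bounded $t>0$ and bounded $\lambda_j$,
\begin{equation}\label{gap}
|\lambda_k-\lambda_j|\ge t\quad\Longrightarrow\quad|X_{kj}|\le Ct^{-1}\bigl|(G[H,X])_{kj}\bigr|,
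\end{equation}
since then $\lambda_k+\mu\le Ct^{-1}|\lambda_k-\lambda_j|$.

\subsection{The sum rule}

Let $\phi$ run over the six functions $\cos x_l$, $\sin x_l$. They satisfy $\Delta\phi=-\phi$, $\sum\phi^2=3$ and $\sum\nabla\phi\otimes\nabla\phi=\mathrm{Id}$. Write $J=J_{\nabla\phi}$ and $J^\omega=J_{\omega\nabla\phi}=\omega J+ih\nabla\omega\cdot\nabla\phi$. Pointwise,
\[
\sum_\phi|Ju|^2=4|\Pi u|^2+3h^2|u|^2,\qquad\sum_\phi\nabla\phi\,Ju=2\Pi u .
\]
Together with $\Re\langle\Pi u,ih(\nabla\omega)u\rangle=-\frac12h^2\langle u,(\Delta\omega)u\rangle$, these identities give
\begin{equation}\label{diag}
\sum_\phi\Re\langle Ju,J^\omega u\rangle=4\Re\langle\omega u,\Pi^2u\rangle+h^2\langle u,(3\omega+\Delta\omega)u\rangle .
\end{equation}

Let $g\in C^1(\bR)$ vanish for large positive arguments. Put $g_{jk}=(g(\lambda_j)-g(\lambda_k))/(\lambda_j-\lambda_k)$, read as $g'(\lambda_j)$ if $\lambda_j=\lambda_k$. By \eqref{comm}, $ihJ_{jk}=(\lambda_j-\lambda_k)\phi_{jk}$. Therefore
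\begin{equation}\label{sum}
\sum_\phi\sum_{j,k}g_{jk}J_{jk}J^\omega_{kj}=\frac1{ih}\sum_\phi\Tr\bigl(g(H)[\phi,J^\omega]\bigr)=-6\Tr\bigl(\omega g(H)\bigr).
\end{equation}
The sums converge absolutely, since in each nonzero term one of $j,k$ lies in a fixed finite set. We use this identity twice. The first use counts the eigenvalues near zero.

\begin{lemma}\label{count}
For bounded $t\ge0$, the number $n(t)$ of eigenvalues in $[-t,t]$ is at most $C(t+h)h^{-3}$.
\end{lemma}

\begin{proof}
By \eqref{low} and monotonicity we may assume $C_1h\le t\le\frac12\inf W$, with $C_1$ large. Take $\omega=1$ and a nonincreasing $g$ with $0\le g\le6t$, $g'=-1$ on $[-2t,2t]$ and $g=0$ above $3t$. All terms on the left of \eqref{sum} are nonpositive, so
\[
\sum_\phi\sum_{|\lambda_j|\le t,\ |\lambda_k|\le2t}|J_{kj}|^2\le Cth^{-3}.
\]
Next, $[H,J]=2[H,\nabla\phi]\cdot\Pi+2\nabla\phi\cdot(ih\nabla W+F)-ih[H,\phi]$. So \eqref{low}, \eqref{F} and \eqref{gap} give
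\[
\sum_\phi\sum_{|\lambda_j|\le t,\ |\lambda_k|>2t}|J_{kj}|^2\le Ct^{-2}\bigl(h^2n(t)+1\bigr).
\]
For $|\lambda_j|\le t$ we also have $\sum_\phi\|Ju_j\|^2\ge4\|\Pi u_j\|^2\ge\|\sigma\cdot\Pi u_j\|^2\ge\frac12\inf W$. Thus $n(t)\le Cth^{-3}+CC_1^{-2}n(t)+Ct^{-2}$. The middle term is absorbed on the left, and $t^{-2}\le th^{-3}$.
\end{proof}

Put $P_t=\mathbf 1(H<-t)$, $Q_t=\mathbf 1(H\ge t)$ and $Q=Q_0$.

\begin{lemma}\label{off}
Let $X$ be a regular function, or let $X=J_v$ where $v$ has regular components. Then $\|Q_tXP_t\|_\HS\le C(t+h)^{-1}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may assume $t\le\sup W$, since otherwise $P_t=0$. We first claim that
\begin{equation}\label{o1}
\|QfP\|_\HS\le Ch^{-1}\qquad\text{if }\|f\|_{C^{3/4}}\le C.
\end{equation}
For $\lambda_j<-h$, let $\tilde f$ be $f$ mollified at scale $\varepsilon=h/|\lambda_j|\ge ch$. Then $|f-\tilde f|\le C\varepsilon^{3/4}$ and $|\nabla\tilde f|+h|\Delta\tilde f|\le C\varepsilon^{-1/4}$, so
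\[
\|Qfu_j\|\le C\varepsilon^{3/4}+|\lambda_j|^{-1}\|[H,\tilde f]u_j\|\le C\varepsilon^{3/4}.
\]
Hence $\|QfP\|_\HS^2\le C\sum_{\lambda_j<0}\min(1,h/|\lambda_j|)^{3/2}$. By Lemma~\ref{count} and dyadic summation this is $O(h^{-2})$.

For $t\ge h$, \eqref{gap}, \eqref{F} and \eqref{o1} give
\[
\|Q\Pi P_t\|_\HS\le Ct^{-1}\bigl(h\|Q(\nabla W)P\|_\HS+\|GFP\|_\HS\bigr)\le Ct^{-1}.
\]
Also $\|\Pi(P-P_h)\|_\HS\le Ch^{-1}$ by Lemma~\ref{count}. So for all $t\ge0$,
\begin{equation}\label{o2}
\|Q\Pi P_t\|_\HS\le C(t+h)^{-1}.
\end{equation}
Inserting $P+Q$ between $v$ and $\Pi$, we obtain
\begin{equation}\label{o3}
\|Q_tJ_vP_t\|_\HS\le C\|Q_tvP\|_\HS+C(t+h)^{-1}+h\|Q(\nabla\cdot v)P\|_\HS .
\end{equation}

Let $f$ be regular. Take $v=\nabla f$ and $t=0$ in \eqref{o3}. By \eqref{o1} and $\|P\|_\HS\le Ch^{-3/2}$ we get $\|Q[H,f]P\|_\HS\le C$, whence $\|Q_tfP\|_\HS\le C/t$. With \eqref{o1} this gives $\|Q_tfP\|_\HS\le C(t+h)^{-1}$, which settles the case $X=f$. For regular $v$ it also bounds the first term on the right of \eqref{o3}, while the last term is $O(1)$ by \eqref{o1}.
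\end{proof}

\subsection{Proof of Theorem~\ref{torus}}

Now take $g(\lambda)=\lambda_-^2$, and put
\[
I=\Tr(\omega H_-^2),\qquad I_1=\Tr\bigl(\omega(H+W)g'(H)\bigr)=2I-2\Tr(\omega WH_-).
\]
We derive two relations between $I$ and $I_1$. Write $g_{jk}=\frac12\bigl(g'(\lambda_j)+g'(\lambda_k)\bigr)+K_{jk}$. The symmetric matrix $K$ vanishes unless exactly one of $\lambda_j,\lambda_k$ is negative, and in that case
\[
K_{jk}=\frac{|\lambda_j\lambda_k|}{|\lambda_j|+|\lambda_k|}\le\min(|\lambda_j|,|\lambda_k|).
\]
So for $X,Y$ as in Lemma~\ref{off},
\begin{equation}\label{K}
\sum_{j,k}K_{jk}|X_{jk}Y_{kj}|\le2\int_0^\infty\|Q_tXP_t\|_\HS\|Q_tYP_t\|_\HS\,dt\le Ch^{-1}.
\end{equation}

\emph{First relation.} From \eqref{sum}, \eqref{K}, \eqref{diag} and $\Pi^2=H+W-\Sigma$ we get
\[
-6I=4I_1+8\Tr(\omega\Sigma H_-)+O(h^{-1}).
\]
The operator $H'$ acts trivially on spin and $\Sigma$ has zero spin trace, so $\Tr(\omega\Sigma H'_-)=0$. The eigenpairs $(\lambda_k',u_k')$ of $H'$ satisfy $(\lambda_j-\lambda_k')\langle u_j,u_k'\rangle=\langle u_j,\Sigma u_k'\rangle$. Since $\lambda_-$ is $1$-Lipschitz,
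\[
\bigl|\Tr\bigl(\omega\Sigma(H_--H'_-)\bigr)\bigr|\le\sum_{\min(\lambda_j,\lambda'_k)<0}|\langle u_j,\Sigma u'_k\rangle\langle u_k',\omega\Sigma u_j\rangle|\le C
\]
by the Cauchy--Schwarz inequality and \eqref{low}. Thus
\begin{equation}\label{r1}
3I+2I_1=O(h^{-1}).
\end{equation}

\emph{Second relation.} Vary $h$ with $A,W,\omega$ fixed. This is an analytic family with fixed domain and compact resolvent, and $h\partial_hH=2(H+W)$. First-order perturbation theory gives $(\partial_hg(H))_{jk}=g_{jk}(\partial_hH)_{jk}$. (The eigenpairs can be chosen analytic in $h$ \cite[Chapter VII]{K}, so $g\in C^1$ suffices.) By \eqref{K},
\begin{equation}\label{r2}
h\partial_hI=2\sum_{j,k}g_{jk}(H+W)_{jk}\omega_{kj}=2I_1+2\sum_{j,k}K_{jk}W_{jk}\omega_{kj}=2I_1+O(h^{-1}).
\end{equation}

The two relations give $\partial_h(h^3I)=O(h)$. The hypotheses persist as $h$ decreases, so we may integrate from $0$:
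\begin{equation}\label{I}
h^3I=\frac8{105\pi^2}\int\omega W^{7/2}+O(h^2).
\end{equation}
The value at $h=0$ comes from Weyl's law without remainder. Indeed, for fixed $A$ the operator $T_A$ lies between $-(1\mp\varepsilon)\Delta\mp C_{\varepsilon,A}$, so Dirichlet--Neumann bracketing gives
\[
\lim_{h\to0}h^3\Tr(H-s\omega)_-^3=\frac{16}{315\pi^2}\int(W+s\omega)_+^{9/2}.
\]
These functions are convex in $s$, so their derivatives at $s=0$, which equal $3h^3I$, converge to the derivative of the limit.

Now \eqref{r1} reads $4\Tr(\omega WH_-)=7I+O(h^{-1})$. Inserting \eqref{I} and replacing $\omega$ by $\omega/W$ proves \eqref{trace}.

Finally, $\delta=h^3\rho_P-\varrho_W$ is bounded. For a small constant $s>0$, the function $U=s(1-\Delta)^{-1}\delta$ is regular and $W+U\ge c/2$. Apply \eqref{trace} with $\omega=1$ to both traces in the variational inequality $\int U\rho_P\le\Tr(H-U)_--\Tr H_-$. By Taylor's formula,
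\[
s\|\delta\|_{H^{-1}}^2=\int U\delta\le C\|U\|_2^2+Ch^2\le Cs^2\|\delta\|_{H^{-1}}^2+Ch^2.
\]
For small $s$ this is \eqref{dens}.\qed

\section{Localization}\label{s3}

We return to $\bR^3$. A \emph{state} is a trace class operator $0\le\gamma\le1$ with finite kinetic energy and compactly supported density $\rho_\gamma$. For a cutoff $0\le\chi\le1$ put
\[
e(\chi;A,W)=\inf\{\Tr(T_A-W)\gamma:\ \gamma\text{ a state},\ \gamma\le\chi^2\}.
\]
This is the sum of the negative eigenvalues of $\chi(T_A-W)\chi$. It is nonpositive and concave in $W$. It depends on $A$ only through $A|_{\supp\chi}$ modulo constants.

For upper bounds we add states. For lower bounds we use the IMS formula: if $\sum\psi_i^2=1$ near $\supp\rho_\gamma$, then
\[
\Tr T_A\gamma=\sum_i\Tr\Bigl(T_A-\sum_j|\nabla\psi_j|^2\Bigr)\psi_i\gamma\psi_i .
\]
Write $\tau=\Tr T_A\gamma$, $\tau_0=\Tr(i\nabla-A)^2\gamma$ and $b=\int|\B|^2$. We quote the Lieb--Thirring and Sobolev inequalities with magnetic field (see \cite{LS}), and the inequality of Lieb, Loss and Solovej \cite{LLS}:
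\begin{gather}
\|\rho_\gamma\|_{5/3}^{5/3}+\|\rho_\gamma\|_3\le C\tau_0,\label{LT}\\
\int U\rho_\gamma\le\tau+C\int U^{5/2}+Cb^{3/4}\Bigl(\int U^4\Bigr)^{1/4}\qquad(U\ge0).\label{LLS}
\end{gather}

\begin{lemma}
Let $z,r>0$ and $zr\ge1$. Every state satisfies
\begin{equation}\label{rough}
\int\rho_\gamma^{5/3}\le C(\tau+b^2),\qquad\int_{B_r}\frac{z\rho_\gamma}{|x|}\le\tau+C(z^{5/2}r^{1/2}+zb).
\end{equation}
If $\supp\chi\subset B_r$ and $W\le z/|x|$ on $B_r$, then
\begin{equation}\label{rough2}
e(\chi;A,W)\ge-Cz^{5/2}r^{1/2}-Cz\int_{B_{2r}}|\partial A|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LT} and H\"older's inequality, $\|\rho_\gamma\|_2\le C\tau_0^{3/4}$. So $\tau_0\le\tau+Cb^{1/2}\tau_0^{3/4}$, whence $\tau_0\le C(\tau+b^2)$. This gives the first bound.

For the second, scale to $z=1$ and put $\varepsilon=(1+b)^{-1}$. The ball $B_\varepsilon$ contributes at most $C\varepsilon^{1/2}\|\rho_\gamma\|_2\le\frac12\tau+C(1+b)$. For the rest apply \eqref{LLS} to $U=2|x|^{-1}\mathbf 1_{\varepsilon<|x|<r}$.

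To get \eqref{rough2}, replace $A$ by $\theta_{2r}(A-\bar A)$, where $\bar A$ is the mean over $B_{2r}$, and use Poincar\'e's inequality.
\end{proof}

We now remove the restriction on the field in Theorem~\ref{torus}, by working on smaller balls where the field is strong. Let $d(x)$ be the distance to a given finite set. Let $0\le\chi\le1$ be smooth with compact support in $\{d>0\}$, and put $\Omega=\bigcup_{y\in\supp\chi}B(y,d(y)/2)$. Assume that on each of these balls
\begin{equation}\label{slow}
0<\sup W\le C\inf W,\qquad|\Delta W|\le CWd^{-2},\qquad|\partial^n\chi|\le Cd^{-n}\quad(n=1,2).
\end{equation}

\begin{theorem}\label{local}
For any $A$ put $\cR=\int_\Omega\bigl(W^{3/2}d^{-2}+d^{-5}+(Wd+d^{-1})|\partial A|^2\bigr)$.

\textup{(i)} For each fixed $C_1\ge0$, $e(\chi;A,W+C_1d^{-2})\ge\Weyl(\chi,W)-C\cR$.

\textup{(ii)} There is a state $\gamma\le\chi^2$ with $\Tr(T_A-W)\gamma\le\Weyl(\chi,W)+C\cR$. If $A=0$ on $\Omega$, then $\delta=\rho_\gamma-\chi^2\varrho_W$ satisfies
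\[
\D(\delta)^{1/2}\le C\int_\Omega Wd^{-3/2},\qquad\Bigl|\int\delta\Bigr|\le C\int_\Omega Wd^{-1}.
\]
\end{theorem}

\begin{proof}
For $y\in\supp\chi$ let $\ell(y)$ be the largest $r\le d(y)/2$ such that
\begin{equation}\label{stop}
\min\Bigl(r^2\sup_{B(y,r)}W,\ \int_{B(y,r)}W^{-1/2}|\partial A|^2\Bigr)\le1 .
\end{equation}
This condition passes to sub-balls, so $\ell$ is $1$-Lipschitz. Choose a maximal family of points $y_i\in\supp\chi$ for which the balls $B(y_i,\ell_i/100)$, $\ell_i=\ell(y_i)$, are disjoint. The balls $B(y_i,\ell_i/8)$ cover $\supp\chi$. Balls $B(y_i,\ell_i/4)$ that meet have comparable radii, so their overlap is bounded. Normalizing bump functions, we get near $\supp\chi$ a partition $\sum\psi_i^2=1$ with $\supp\psi_i\subset B(y_i,\ell_i/4)$ and $|\partial^n\psi_i|\le C\ell_i^{-n}$.

It suffices, for each $\psi=\chi\psi_i$, to bound $e(\psi;A,W+C\ell_i^{-2})$ from below and to find a trial state $\gamma_i\le\psi^2$. Let $\cR_i$ denote the error relative to $\Weyl(\psi,W)$. Put $\cB_i=B(y_i,\ell_i)$ and $k_i^2=\sup_{\cB_i}W$.

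\emph{Case $k_i\ell_i\le1$.} Take $\gamma_i=0$ and use \eqref{rough2} with $r=\ell_i/2$, $z=C/\ell_i$. This gives $\cR_i\le C\ell_i^{-2}+C\ell_i^{-1}\int_{\cB_i}|\partial A|^2$.

\emph{Case $k_i\ell_i>1$.} Rescale $\cB_i$ to $B_1$ and divide the operator by $k_i^2$. It becomes $h^2T_{A'}-W'$ with $h=(k_i\ell_i)^{-1}$, $W'\asymp1$ and $|\Delta W'|\le C$. By \eqref{stop},
\[
h\int_{B_1}|\partial A'|^2=k_i^{-1}\int_{\cB_i}|\partial A|^2\le1 .
\]
Gauge away the mean of $A'$, replace $A',W'$ by $\theta A'$, $\theta W'+1-\theta$, and regard these as periodic. Theorem~\ref{torus} applies to the resulting operator $H$, and also to $H-Ch^2$. For $0\le\gamma\le\psi^2$ we have
\begin{gather*}
\Tr(H-Ch^2)\gamma\ge-\Tr\psi^2(H-Ch^2)_-,\\
\Tr H\psi P\psi=-\Tr\psi^2H_-+h^2\int|\nabla\psi|^2\rho_P .
\end{gather*}
Take $\gamma_i=\psi P\psi$, scaled back. Then \eqref{trace} gives $\cR_i\le Ck_i^2h^{-1}=Ck_i^3\ell_i$.

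\emph{Summation.} Let $f$ be the integrand in $\cR$. We claim that $\cR_i\le C\int_{\cB_i}(\ell_i/d)f$. This is immediate if $\ell_i=d(y_i)/2$. Otherwise \eqref{stop} is an equality, so $k_i\ell_i\ge1$ and $\int_{\cB_i}|\partial A|^2\ge ck_i$. In both cases above we then have $\cR_i\le Ck_i^2\ell_i\int_{\cB_i}|\partial A|^2$, and the claim follows.

The balls $\cB_i$ with radii in one dyadic interval have bounded overlap, and $\ell_i\le d$ on $\cB_i$. Hence $\sum_i\ell_i\mathbf 1_{\cB_i}\le Cd$ and $\sum\cR_i\le C\cR$.

If $A=0$ on $\Omega$, then every $\ell_i$ equals $d(y_i)/2$. For $\delta_i=\rho_{\gamma_i}-\psi^2\varrho_W$, \eqref{dens} and scaling give $\D(\delta_i)^{1/2}\le Ck_i^2\ell_i^{3/2}$ and $|\int\delta_i|\le Ck_i^2\ell_i^2$. Here we use that $\D^{1/2}$ is dominated by the $H^{-1}$ norm on functions supported in $B_1$. Both bounds are trivial when $k_i\ell_i\le1$. Now sum over $i$, using that $\D^{1/2}$ is a norm.
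\end{proof}

\section{Coulomb singularity}\label{s4}

Let $R\ge1$ and let $\kappa>0$ be small. The constants in this section depend on neither. We consider $W_U=|x|^{-1}+U$, where $|U|\le\frac12|x|^{-1}$ and $|\Delta U|\le|x|^{-3}$ on $B_{2R}\setminus\{0\}$. Let $w_R$ equal $1$ on $B_{R/4}$, $\frac12$ on $B_{2R}\setminus B_{R/4}$, and $0$ elsewhere. Put
\begin{gather*}
\Phi_R(A,U)=e(\theta_R;A,W_U)-\Weyl(\theta_R,W_U),\\
\cF_R(A,U)=\Phi_R(A,U)+\frac1\kappa\int w_R|\partial A|^2,\qquad s_R(U)=\inf_A\cF_R(A,U).
\end{gather*}
We omit $U$ when $U=0$.

\begin{lemma}
For $1\le r\le R/2$,
\begin{equation}\label{shell}
|\Phi_R(A,U)-\Phi_r(A,U)|\le C\Bigl(r^{-1/2}+r^{-1}\int_{B_{2r}}|\partial A|^2+\int_{B_{2R}\setminus B_{r/4}}|\partial A|^2\Bigr).
\end{equation}
For all $R\ge1$,
\begin{equation}\label{coerc}
\cF_R(A,U)\ge-C+\frac1{4\kappa}\int_{B_{2R}}|\partial A|^2,\qquad|s_R(U)|\le C.
\end{equation}
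\end{lemma}

\begin{proof}
Write $\theta_R^2=\theta_r^2+\chi^2$ with $\chi=\theta_R\bar\theta_r$, and apply Theorem~\ref{local} to $\chi$ with $d=|x|$. This gives \eqref{shell}, except that the lower bound contains $e(\theta_r;A,W_U+Cr^{-2})$ because of the IMS error. By concavity and $e\le0$, this term is at least
\[
e(\theta_r;A,W_U)+r^{-1}e(\theta_r;A,W_U+Cr^{-1}),
\]
and \eqref{rough2} with $z=C$ bounds the second summand.

Now \eqref{shell} with $r=1$ and \eqref{rough2} give $|\Phi_R(A,U)|\le C+C\int_{B_{2R}}|\partial A|^2$; for $R<2$, \eqref{rough2} alone suffices. This implies \eqref{coerc}.
\end{proof}

\begin{proposition}\label{scott}
The limit $2S(\kappa):=\lim_{R\to\infty}s_R$ exists, is bounded, and $|s_R-2S(\kappa)|\le CR^{-1/2}$. For $R\ge8$ there is $A$ supported in $B_{R/4}$ with $\cF_R(A)\le2S(\kappa)+CR^{-1/2}$.
\end{proposition}

This limit is the definition of $S$ in \cite[Theorem 2.4]{EFS2}, with $\beta=1/(2\kappa)$ there. By the last assertion, replacing $w_R$ by $1$, as in \cite{I2}, gives the same limit.

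\begin{proof}
Let $R\ge8$ and $\cF_R(A)\le s_R+R^{-1/2}$. Put $q(t)=\int_{|x|>t}w_R|\partial A|^2$. We claim that
\begin{equation}\label{decay}
q(t)\le C\kappa t^{-1/2}\qquad(0<t\le R/4).
\end{equation}
It suffices to consider a point $t$ where $t^{1/2}q(t)$ is maximal. Since $q(0)\le C\kappa$ by \eqref{coerc}, we may assume $t\ge1$ and $q(t)>0$. Maximality, applied to the point $t/4$ and to the left derivative at $t$, gives
\[
q(t/4)\le2q(t),\qquad t\int_{|x|=t}|\partial A|^2\le\tfrac12q(t).
\]
We compare $A$ with a homogeneous extension, as in Morrey's proof of energy decay. Let $\bar A$ be the mean of $A$ over $|x|=t$, and let $f(\nu)=A(t\nu)-\bar A$ on the unit sphere. Define $A'=A$ on $B_t$ and $A'=\bar A+t^2|x|^{-2}f(x/|x|)$ outside. Since $2\|f\|_2^2\le\|\nabla f\|_2^2$ on the sphere,
\[
\int_{|x|>t}|\partial A'|^2=\frac t3\bigl(4\|f\|_2^2+\|\nabla f\|_2^2\bigr)\le t\|\nabla f\|_2^2\le\tfrac12q(t).
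\]
Smooth $A'$ without changing it on $B_t$, so that its energy in $B_{2R}\setminus B_t$ is at most $\frac23q(t)$. We have $\Phi_t(A')=\Phi_t(A)$. Applying \eqref{shell} to both fields gives
\[
-R^{-1/2}\le\cF_R(A')-\cF_R(A)\le Ct^{-1/2}+Cq(t)-\frac{q(t)}{3\kappa}.
\]
For small $\kappa$ this proves \eqref{decay}.

For $8\le r\le R$ put $A^r=\theta_{r/4}(A-\bar A)$, where $\bar A$ is now the mean over $B_{r/4}\setminus B_{r/8}$. By Poincar\'e's inequality and \eqref{decay}, $\int_{|x|>r/8}|\partial A^r|^2\le C\kappa r^{-1/2}$. Also $\Phi_{r/8}(A^r)=\Phi_{r/8}(A)$. So \eqref{shell} and \eqref{decay} give, for every $R'\ge r$,
\[
s_{R'}\le\cF_{R'}(A^r)\le\cF_R(A)+Cr^{-1/2}\le s_R+Cr^{-1/2}.
\]
Exchanging $R$ and $R'$ shows that $|s_R-s_{R'}|\le Cr^{-1/2}$ whenever $R,R'\ge r$. The choice $r=R'=R$ gives the last assertion.
\end{proof}

Next we perturb the Coulomb potential. Let $\cU_R$ be the set of $U$ with
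\[
|U|+|x|^{3/2}|\Delta U|\le\tfrac1{200}R^{-3/2}\quad\text{on }B_{2R}\setminus\{0\}.
\]

\begin{proposition}\label{stable}
\textup{(i)} If $U\in\cU_R$, then $s_R(U)\ge2S(\kappa)-CR^{-1/2}$.

\textup{(ii)} For $R\ge8$ there are $A$ supported in $B_{R/4}$ and a state $\gamma\le\theta_R^2$ such that, for every $U\in\cU_R$,
\begin{gather*}
\Tr(T_A-W_U)\gamma+\frac1\kappa\int|\partial A|^2\le\Weyl(\theta_R,W_U)+2S(\kappa)+CR^{-1/2},\\
\Tr\gamma\le CR^{3/2},\qquad\D(\rho_\gamma-\theta_R^2\varrho_{W_U})\le CR^{7/4}.
\end{gather*}
\end{proposition}

\begin{proof}
Put $\rho_0=\theta_R^2\varrho_{W_0}$. For $U\in\cU_R$ and $|t|\le27$, the function $tU$ meets the standing assumptions of this section, and Taylor's formula gives
\begin{equation}\label{taylor}
\Weyl(\theta_R,W_{tU})=\Weyl(\theta_R,W_0)-t\int U\rho_0+O(R^{-1/2}).
\end{equation}

(i) Let $\beta(R)=R^{1/2}\sup_{U\in\cU_R}\bigl(2S(\kappa)-s_R(U)\bigr)$. By \eqref{coerc} it is bounded for $R\le9$. Let $R\ge9$ and $U\in\cU_R$. Concavity of $e$ and \eqref{taylor} give
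\[
\cF_R(A,U)\ge\tfrac{26}{27}\cF_R(A)+\tfrac1{27}\cF_R(A,27U)-CR^{-1/2}.
\]
In computing $s_R(U)$ we may assume $\int_{B_{2R}}|\partial A|^2\le C$. Put $r=R/9$. Then $w_R\ge w_r$ everywhere, and $w_R-w_r\ge\frac12$ on $B_{2R}\setminus B_{r/4}$. This extra field energy absorbs the last term of \eqref{shell}, so $\cF_R(A,27U)\ge s_r(27U)-CR^{-1/2}$. Since $27U\in\cU_r$, Proposition~\ref{scott} yields
\[
\beta(R)\le\tfrac19\beta(R/9)+C.
\]
Hence $\beta$ is bounded above.

(ii) Take $A$ from Proposition~\ref{scott}, and a state $\gamma$ that attains $e(\theta_R;A,W_0)$ within $R^{-1/2}$. Put $\delta=\rho_\gamma-\rho_0$. Use this pair as a trial pair for $s_R(\pm U)$. Then (i) and \eqref{taylor} give
\begin{equation}\label{test}
\Bigl|\int U\delta\Bigr|\le CR^{-1/2}\qquad(U\in\cU_R),
\end{equation}
and the energy bound follows. By \eqref{coerc}, $b\le C$. So \eqref{rough} with $z=2$ gives $\tau\le CR^{1/2}$, and then $\|\rho_\gamma\|_{5/3}\le CR^{3/10}$. Hence $\Tr\gamma\le CR^{3/2}$ and $\|\delta\|_{5/3}\le CR^{3/10}$.

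Let $\varphi$ be the Coulomb potential of $\delta*\mathbf 1_{B_\varepsilon}/|B_\varepsilon|$, with $\varepsilon=R^{3/4}$. H\"older's inequality gives
\[
|\varphi|\le CR^{1/2},\qquad R^{3/2}|\Delta\varphi|\le CR^{3/2}\varepsilon^{-9/5}R^{3/10}\le CR^{1/2}.
\]
Thus $cR^{-2}\varphi\in\cU_R$, and $|\int\varphi\delta|\le CR^{3/2}$ by \eqref{test}. By Newton's theorem and Young's inequality,
\[
\Bigl|2\D(\delta)-\int\varphi\delta\Bigr|\le\bigl\||x|^{-1}\mathbf 1_{B_\varepsilon}\bigr\|_{5/4}\|\delta\|_{5/3}^2\le C\varepsilon^{7/5}R^{3/5}\le CR^{7/4}.
\]
Finally, $|\theta_R^2\varrho_{W_U}-\rho_0|\le CR^{-3/2}|x|^{-1/2}\mathbf 1_{B_R}$, and the Coulomb energy of this function is $O(R)$.
\end{proof}

\section{Lower estimate}\label{s5}

From now on $W=W^\TF$ and $d(x)=\min_m|x-\x_m|$. We prove \eqref{asym} with $\cE^\TF$ in place of $\cE_N^\TF$, and compare these two at the end of Section~\ref{s6}.

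By \eqref{tf1} and \eqref{tf2}, $W\le C\min(Z/d,d^{-4})$, and $\Delta W=\frac4{3\pi}W^{3/2}$ away from the nuclei. So $W$ satisfies \eqref{slow}. The same bound gives $|x|^{-1}*\rho^\TF\le CZ^{4/3}$. Since also $Z/a\le CZ^{4/3}$,
\begin{equation}\label{near}
\bigl|W(x)-Z_m|x-\x_m|^{-1}\bigr|\le CZ^{4/3}\qquad\text{if }|x-\x_m|=d(x).
\end{equation}

Call a nucleus \emph{heavy} if $Z_m\ge Z^{8/9}$, and \emph{light} otherwise. With a small constant $\epsilon$, put
\[
r_m=\epsilon Z_m^{1/3}Z^{-8/9}\quad\text{(heavy)},\qquad r_m=Z^{-8/9}\quad\text{(light)}.
\]
For large $Z$ we have $Z^{-8/9}\le r_m\le Z^{-5/9}\ll a$.

At a heavy nucleus, substitute $x=\x_m+y/Z_m$, divide $A$ by $Z_m$, and divide energies by $Z_m^2$. We arrive at the setting of Section~\ref{s4} with $\kappa=\alpha Z_m$ and $R=R_m:=Z_mr_m\ge\epsilon Z^{8/27}$. The potential becomes $|y|^{-1}+U_m$, where on $B_{2R_m}$
\[
|U_m|\le CZ^{4/3}Z_m^{-2}=C\epsilon^{3/2}R_m^{-3/2},\qquad|y|^{3/2}|\Delta U_m|\le CZ_m^{-1}\le C\epsilon^{3/2}R_m^{-3/2}.
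\]
Fix $\epsilon$ so that $2U_m\in\cU_{R_m}$. Note that
\begin{equation}\label{sizes}
Z_m^2R_m^{-1/2}+Z_mR_m^{7/4}\le CZ^{16/9},\qquad R_m^{3/2}\le Z^{2/3}.
\end{equation}

For $L\ge Z^{-1/4}$ define the cutoffs
\[
\chi_m=\theta_{r_m}(\cdot-\x_m),\qquad\eta=1-\prod_m\bigl(1-\theta_L(\cdot-\x_m)\bigr),\qquad\chi=\eta\prod_m\bar\theta_{r_m}(\cdot-\x_m).
\]
Then $\chi^2+\sum\chi_m^2=\eta^2$, with $\eta=1$ for $d\le L/2$ and $\eta=0$ for $d\ge L$. Theorem~\ref{local} applies to $\chi$, and its set $\Omega$ misses every ball $B(\x_m,r_m/4)$. Using \eqref{near} for $d\le Z^{-1/3}$ and $W\le Cd^{-4}$ beyond, we find
\begin{equation}\label{R}
\cR\le C\sum_m\bigl(Z_m^{3/2}r_m^{-1/2}+r_m^{-2}\bigr)+CZ^{5/3}+CZ\int_\Omega|\partial A|^2\le CZ^{16/9}+CZ\int_\Omega|\partial A|^2 .
\end{equation}

We claim that for every $A$ and every state $\gamma$,
\begin{equation}\label{one}
\Tr(T_A-W)\gamma+\frac1\alpha\int|\partial A|^2\ge\Weyl(1,W)+\sum_m2Z_m^2S(\alpha Z_m)-CZ^{16/9}.
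\end{equation}
Choose $L$ so large that $\eta=1$ near $\supp\rho_\gamma$. The IMS formula gives
\[
\Tr(T_A-W)\gamma\ge e(\chi;A,W+Cd^{-2})+\sum_me(\chi_m;A,W+Cr_m^{-2}).
\]
We share the field energy among these terms according to $\frac12\mathbf 1_\Omega+\sum_mw_{r_m}(\cdot-\x_m)\le1$. For small $\kappa^*$ each share absorbs the field-dependent error of its term:
\begin{itemize}
\item For the first term use Theorem~\ref{local}(i) and \eqref{R}.
\item At a heavy nucleus use Proposition~\ref{stable}(i) with $U=U_m+CR_m^{-2}\in\cU_{R_m}$, and then \eqref{sizes}. The added constant changes the Weyl term by $O(Z_m^2R_m^{-1/2})$.
\item At a light nucleus use \eqref{rough2} with $z=CZ^{8/9}$. Its Weyl term and its Scott term are both $O(Z^{16/9})$.
\end{itemize}
The Weyl terms add up to $\Weyl(\eta,W)\ge\Weyl(1,W)$, and \eqref{one} follows.

We turn to $N$ particles. By a change of gauge \cite[Appendix]{FLL} we may assume $A\in L^6$, $\nabla\cdot A=0$ and $b=\int|\partial A|^2$. By approximation we may take $A$ smooth and $\Psi\in C_0^\infty$, $\|\Psi\|=1$. The one-particle density matrix $\gamma$ of $\Psi$ is then a state, with density $\rho_\Psi$.

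The right side of \eqref{asym} is negative, so we may assume $\E:=\langle\Psi,\mathsf H\Psi\rangle+b/\alpha\le0$. By \eqref{rough} with $z=2MZ$ and $r=Z^{-1/3}$, we have $\int V\rho_\Psi\le\frac12\tau+CZ^{7/3}+CZb$. Hence $\tau\le CZ^{7/3}$, and
\[
\int\rho_\Psi^{4/3}\le\Bigl(N\int\rho_\Psi^{5/3}\Bigr)^{1/2}\le CZ^{5/3}+CZ^{1/2}b .
\]
By the Lieb--Oxford inequality \cite{LO}, the electron repulsion is at least $\D(\rho_\Psi)-C\int\rho_\Psi^{4/3}$. For any density $\rho$,
\begin{equation}\label{square}
-\int V\rho+\D(\rho)=-\int W\rho-\D(\rho^\TF)+\D(\rho-\rho^\TF).
\end{equation}
So for small $\kappa^*$,
\[
\E\ge\Tr(T_A-W)\gamma+\bigl(1-\tfrac12Z^{-1/2}\bigr)\frac b\alpha-\D(\rho^\TF)+\D(\rho_\Psi-\rho^\TF)-CZ^{5/3}.
\]
After halving $\kappa^*$, \eqref{one} holds for both $\alpha$ and $2\alpha$. Average these two inequalities with weights $1-Z^{-1/2}$ and $Z^{-1/2}$. Since $S$ is bounded, the Scott terms change by $O(Z^{3/2})$. With \eqref{tf1} we conclude that
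\begin{equation}\label{lower}
\E\ge\cE^\TF+\sum_m2Z_m^2S(\alpha Z_m)+\D(\rho_\Psi-\rho^\TF)-CZ^{16/9}.
\end{equation}
As $\D\ge0$, this is the lower estimate.

\section{Upper estimate}\label{s6}

Take $L=Z^{-1/4}$, and let $\rho'=(1-\eta^2)\rho^\TF$ be the discarded tail. By \eqref{tf2} and $\D(\rho')\le C\|\rho'\|_{6/5}^2$,
\begin{equation}\label{tail}
\int W\rho'+\D(\rho')\le CL^{-7}=CZ^{7/4},\qquad\int\rho'\ge cL^{-3}=cZ^{3/4}.
\end{equation}
For the second bound, note that $W\ge cL^{-4}$ within distance $2ML$ of the heaviest nucleus, and that $d\ge L$ on at least half of this ball.

At each heavy nucleus take the pair $(A_m,\gamma_m)$ of Proposition~\ref{stable}(ii), scaled back. At each light nucleus take $A_m=0$ and $\gamma_m=0$. The field $A=\sum A_m$ vanishes on $\Omega$ and equals $A_m$ on $\supp\chi_m$. Take $\gamma_0\le\chi^2$ from Theorem~\ref{local}(ii). Then $\gamma=\gamma_0+\sum\gamma_m\le\eta^2$ is a state. By \eqref{sizes}, \eqref{R} and \eqref{tail},
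\begin{equation}\label{up}
\Tr(T_A-W)\gamma+\frac1\alpha\int|\partial A|^2\le\Weyl(1,W)+\sum_m2Z_m^2S(\alpha Z_m)+CZ^{16/9}.
\end{equation}

We have $\int Wd^{-3/2}\le CZ^{5/6}$ and $\int Wd^{-1}\le CZ^{2/3}$. At a light nucleus $\D(\chi_m^2\rho^\TF)\le CZ^{8/9}$. At a heavy one, scaling back multiplies $\D$ by $Z_m$. So the density bounds of Theorem~\ref{local} and Proposition~\ref{stable}, with \eqref{sizes} and \eqref{tail}, give
\begin{equation}\label{up2}
\D(\rho_\gamma-\rho^\TF)\le CZ^{16/9},\qquad\Tr\gamma\le Z-cZ^{3/4}+CZ^{2/3}\le N.
\end{equation}

Lieb's variational principle \cite{L2} states that $\inf\Spec\mathsf H\le\Tr(T_A-V)\gamma+\D(\rho_\gamma)$ for every state of trace $N$. The same holds for smaller trace, because the missing charge can be spread out far away at arbitrarily small cost. Combining this with \eqref{square}, \eqref{up}, \eqref{up2} and $\int|\B|^2\le\int|\partial A|^2$, we obtain
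\[
\E_N^*\le\cE^\TF+\sum_m2Z_m^2S(\alpha Z_m)+CZ^{16/9}.
\]

Finally, $\eta^2\rho^\TF$ has mass at most $N$. Using it as a Thomas--Fermi trial density, we get from \eqref{square} and \eqref{tail}
\[
0\le\cE_N^\TF-\cE^\TF\le\int W\rho'+\D(\rho')\le CZ^{7/4}.
\]
Since $\frac74<\frac{16}9$ and $N\asymp Z$, Theorem~\ref{main} is proved.\qed

\section{Miscellaneous}\label{s7}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under $H^1$ approximation of $\Psi$ the densities converge in $L^{6/5}$. So \eqref{lower} holds for every pair $(A,\Psi)$ of negative total energy. Compare it with the upper estimate.
\end{proof}

\begin{remark}
The term $\alpha a^{-3}N^2$ in \cite{I3} is the cost of separating the fields of different nuclei. It does not arise here because $\cF_R$ uses the field energy in $B_{2R}$ only, while \eqref{decay} shows that $s_R$ is still within $O(R^{-1/2})$ of its limit.
\end{remark}

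The error $Z^{16/9}$ arises only near the nuclei. The region $d\ge Z^{-1/3}$ contributes $O(Z^{5/3})$ to the field-independent part of \eqref{R}.

\begin{problem}
Can the sum rule be applied across the Coulomb singularity? This might recover the gain of \cite{I4} for small $\alpha Z$, which the present argument does not give.
\end{problem}

\end{document}
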